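\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\con}{{}^\smallfrown}
\newcommand{\rest}{\upharpoonright}
\newcommand{\ws}{\mathrm{ws}}
\newcommand{\w}{\mathrm{W}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\wow}{\mathrm{wow}}
\newcommand{\TGR}{\mathrm{TGR}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The dual Ramsey theorem for trees]{The dual Ramsey theorem for trees: primitive recursive bounds and an infinite version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
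We show that the dual Ramsey theorem for homogeneous trees of Todorcevic and Tyros holds with bounds in the class $\mathcal{E}^5$ of Grzegorczyk's hierarchy, and we extend it to Souslin measurable colorings of infinite variable words. The bound also improves Shelah's bound for the classical Graham--Rothschild Theorem.
\end{abstract}

\maketitle

\section{Introduction}
The Graham--Rothschild Theorem \cite{GR} extends the Hales--Jewett Theorem \cite{HJ} from colorings of words to colorings of $k$-parameter words. It has been strengthened in two directions. On the quantitative side, S. Shelah \cite{Sh} bounded the Hales--Jewett numbers by a function in the class $\mathcal{E}^5$ of Grzegorczyk's hierarchy and the Graham--Rothschild numbers by a function in $\mathcal{E}^6$. K. Tyros \cite{Ty} lowered the latter to $\mathcal{E}^5$ for $k=1$. On the infinitary side, T. Carlson and S. Simpson \cite{CS} proved the theorem for measurable colorings of infinite parameter words.

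S. Todorcevic and K. Tyros \cite{TT2} found a Graham--Rothschild Theorem for words indexed by a homogeneous tree. Their theorem is finite, and the bounds given by its proof are not primitive recursive. Here we strengthen it in both of the above directions. We begin with the definitions.

\subsection{Complete skew trees}
Let $b$ be a positive integer and let $1\le k,n\le\omega$. The tree $b^{<n}$ consists of the sequences in $\{0,\dots,b-1\}$ of length less than $n$, ordered by the initial segment relation $\sqsubseteq$. A \emph{$k$-complete skew subtree} of $b^{<n}$ is the range of a map $\phi:b^{<k}\to b^{<n}$ such that
\begin{enumerate}
\item[(i)] $\phi(s)\con i\sqsubseteq\phi(s\con i)$ whenever $s\con i\in b^{<k}$,
\item[(ii)] $|\phi(s)|\le|\phi(s')|$ whenever $|s|=|s'|$ and $s$ precedes $s'$ lexicographically,
\item[(iii)] $|\phi(s)|<|\phi(s')|$ whenever $|s|<|s'|$.
\end{enumerate}

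\subsection{Variable words indexed by trees}
Let $\Lambda$ be a nonempty finite alphabet. The set $\w_{v,k}(b,n,\Lambda)$ consists of the maps $f:b^{<n}\to\Lambda\cup\{v_t:t\in S\}$, where $S$ is a $k$-complete skew subtree and $t$ is the $\sqsubseteq$-minimum of $f^{-1}(v_t)$ for each $t\in S$. For $f\in\w_{v,m}(b,n,\Lambda)$, let $\w_{v,k}(f)$ be the set of those members of $\w_{v,k}(b,n,\Lambda)$ that arise from $f$ by substituting a letter or a variable for each variable. When $|\Lambda|\ge2$ this agrees with the definition by inclusion of spans used in \cite{TT2}.

\begin{thm}[Todorcevic--Tyros]\label{thm:TT}
Given positive integers $k,m,b,\ell,r$ with $k\le m$, the following holds for all large $n$. If $|\Lambda|=\ell$ and $\w_{v,k}(b,n,\Lambda)$ is colored with $r$ colors, then $\w_{v,k}(f)$ is monochromatic for some $f\in\w_{v,m}(b,n,\Lambda)$.
\end{thm}

As in \cite{TT2}, $\TGR(k,m,b,\ell,r)$ is the least integer from which on this holds.

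\subsection{Main results}
A superscript $(j)$ denotes $j$-fold iteration. Set $\exp(z)=2^z$, $\tow(z)=\exp^{(z)}(1)$ and $\wow(z)=\tow^{(z)}(1)$. The function $\tow$ is in $\mathcal{E}^4$ and $\wow$ is in $\mathcal{E}^5$.

\begin{thm}\label{thm:finite}
There is an absolute constant $C$ such that
\[\TGR(k,m,b,\ell,r)\le\wow\big(\wow(\tow^{(C)}(z))\big),\qquad z=\max(k,m,b,\ell,r).\]
In particular, these numbers are bounded by a function in $\mathcal{E}^5$.
\end{thm}

This is the class of Shelah's bound for the Hales--Jewett Theorem, which Theorem \ref{thm:TT} contains. The case $b=1$ gives the following. To our knowledge, the best bound previously recorded for arbitrary $k$ is the one in $\mathcal{E}^6$.

\begin{cor}
The Graham--Rothschild numbers, as a function of all their parameters, are bounded by a function in $\mathcal{E}^5$.
\end{cor}

For the second result we give $\w_{v,k}(b,\omega,\Lambda)$ the topology of pointwise convergence. A set is \emph{Souslin measurable} if it lies in the least $\sigma$-algebra that contains the open sets and is closed under the Souslin operation. Borel sets are examples.

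\begin{thm}\label{thm:infinite}
Let $b$ be a positive integer and $\Lambda$ a nonempty finite alphabet.
\begin{enumerate}
\item[(i)] If $\w_{v,\omega}(b,\omega,\Lambda)$ is partitioned into finitely many Souslin measurable sets, then one of them contains $\w_{v,\omega}(f)$ for some $f\in\w_{v,\omega}(b,\omega,\Lambda)$.
\item[(ii)] If $k$ is finite and $\w_{v,k}(b,\omega,\Lambda)$ is partitioned into finitely many sets with the Baire property, then one of them contains $\w_{v,k}(f)$ for some $f\in\w_{v,\omega}(b,\omega,\Lambda)$.
\end{enumerate}
\end{thm}

For $b=1$, part (i) is due to Carlson and Simpson \cite{CS} and part (ii) to H. J. Pr\"omel and B. Voigt \cite{PV}. We prove both theorems for finite products of trees, so the product form of Theorem \ref{thm:TT} stated in \cite{TT2} is covered too.

Section \ref{sec:limits} discusses sharpness. We show there that the Ellentuck type strengthening of part (i), which is true for $b=1$, fails when $b,|\Lambda|\ge2$. We do not decide whether $\mathcal{E}^5$ can be lowered to $\mathcal{E}^4$.

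\subsection{A Milliken--Taylor theorem for trees}
When $|\Lambda|=1$, a variable word is a family $(U_t)_{t\in S}$ of disjoint sets with $\min U_t=t$, and substitution amounts to forming unions. Hence the Milliken--Taylor theorem for trees of \cite{TT2} also has bounds in $\mathcal{E}^5$, and it has an infinite version in every dimension $k\le\omega$.

The closest earlier infinite result is the disjoint unions theorem of \cite{TT1}. It colors single sets, which is the case $k=|\Lambda|=1$. It allows level products of arbitrary finitely branching trees, which we do not treat.

\section{Background Material}
Throughout, $C$ is an absolute constant whose value may change from line to line. We use the inequalities
\[\exp^{(j)}(z)\le\tow(j+z),\qquad\tow^{(j)}(z)\le\wow(j+z),\]
and the fact that each fixed elementary function is bounded by a fixed iterate of $\tow$. By Erd\H{o}s and Rado \cite{ER}, every $r$-coloring of the $\kappa$-element subsets of a set of size $\tow^{(C)}(\kappa+\mu+r)$ has a homogeneous set of size $\mu$.

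\subsection{Monochromatic cubes}
An \emph{$n$-dimensional variable word} over an alphabet $A$ is a finite sequence $V$ in $A\cup\{x_1,\dots,x_n\}$ in which every $x_i$ occurs. For a sequence $y$ of length $n$, the result of substituting the $i$-th term of $y$ for each $x_i$ is denoted by $V(y)$. When $n=1$ we call $V$ a \emph{variable word} and write $x$ for its variable. The next lemma is a standard form of the box theorem of Erd\H{o}s \cite{E}.

\begin{lem}\label{lem:cube}
For every $R$-coloring of the $\{0,1\}$-sequences of length $n^2R^{2^n}$ there is an $n$-dimensional variable word $U$ over $\{0,1\}$ such that $\{U(y):y\in\{0,1\}^n\}$ is monochromatic.
\end{lem}
\begin{proof}
Let $P=nR^{2^n}$. Identify $(j_1,\dots,j_n)\in\{0,\dots,P\}^n$ with the concatenation of the words $1^{j_i}0^{P-j_i}$. Some color class has density at least $1/R$ in this grid. Choose all $j_i,j_i'$ uniformly and independently. By $n$ applications of the Cauchy--Schwarz inequality, the class contains $\prod_i\{j_i,j_i'\}$ with probability at least $R^{-2^n}$. The probability that $j_i=j_i'$ for some $i$ is at most $n/(P+1)<R^{-2^n}$. So the class contains such a box with $j_i<j_i'$ for all $i$. Let $U$ be the concatenation of the words $1^{j_i}x_i^{j_i'-j_i}0^{P-j_i'}$.
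\end{proof}

\subsection{Ultrafilters}
We write $\beta X$ for the compact space of ultrafilters on a set $X$. We need Ellis's lemma (see \cite{To}): a nonempty compact Hausdorff semigroup in which every map $p\mapsto pp'$ is continuous contains an idempotent.

Let $\mathcal{S}$ be a nonempty tree of finite sequences from a countable set, and let $[\mathcal{S}]$ be its set of infinite branches with the product topology. Suppose that each $s\in\mathcal{S}$ carries an ultrafilter $\cU_s$ on $\{y:s\con y\in\mathcal{S}\}$. A \emph{$\cU$-tree with stem $s$} is a subtree $\cT\ni s$, all of whose members are comparable with $s$, such that $\{y:s'\con y\in\cT\}\in\cU_{s'}$ for all $s'\in\cT$ extending $s$. The following is known (see \cite{L} and \cite[Chapter 7]{To}). We recall the short proof.

\begin{lem}\label{lem:ultra}
For every finite Souslin measurable coloring of $[\mathcal{S}]$ there is a $\cU$-tree $\cT$ with empty stem such that $[\cT]$ is monochromatic.
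\end{lem}
\begin{proof}
The sets $[\cT]$, with $\cT$ a $\cU$-tree, are nonempty and form a base for a topology $\tau$ finer than the product topology. Let $P$ be $\tau$-open. Call $s$ good if $[\cT]\subseteq P$ for some $\cU$-tree $\cT$ with stem $s$. If $s\con y$ is good for $\cU_s$-most $y$, then $s$ is good. So if $s$ is not good, it is the stem of a $\cU$-tree in which no extension of $s$ is good. The branches of that tree avoid $P$, since all long initial segments of a point of $P$ are good. In particular, if $P$ is also $\tau$-dense, then every $s$ is good.

Given dense $\tau$-open sets $P_0,P_1,\dots$, choose $\cT_s$ with stem $s$ and $[\cT_s]\subseteq P_{|s|}$. Then $\{s':s'\in\cT_s\text{ for all }s\sqsubseteq s'\}$ is a $\cU$-tree with empty stem whose branches lie in every $P_n$. The $\cU$-trees with empty stem are closed under finite intersections. Hence every set with the Baire property for $\tau$ contains or avoids the branches of such a tree. The Baire property is preserved by the Souslin operation \cite[Section 29]{Ke}, so this applies to each color class. Intersect the resulting trees.
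\end{proof}

\section{Forests, embeddings and subwords}
Fix positive integers $b,d$, an alphabet $\Lambda$ with $\ell$ letters, and a letter $\alpha\in\Lambda$.

\subsection{Forest notation}
Let $T$ be the disjoint union of $d$ copies of $b^{<\omega}$. The level $|t|$ of a node is its length in its own copy, and $t\rest p$ is its predecessor on level $p$. We write $T(p)$ for the $p$-th level, $T_{<n}$ for the union of the first $n$ levels, and $T[L,L')=T_{<L'}\setminus T_{<L}$. The \emph{cone} of $u$ is $\{t:u\sqsubseteq t\}$, and its nodes are said to be \emph{above} $u$. The linear order $\prec$ compares nodes first by level, then by the index of their copy, and then lexicographically.

An \emph{embedding} is a map $\phi:T_{<k}\to T$, where $k\le\omega$, such that $u\sqsubseteq\phi(u)$ for $u\in T(0)$ and $\phi(s)\con i\sqsubseteq\phi(s\con i)$ for $s\con i\in T_{<k}$. An embedding is determined by its range. It preserves incomparability, meets and the lexicographic order. We call it
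\begin{enumerate}
\item[(i)] \emph{monotone} if $|s|<|s'|$ implies $|\phi(s)|<|\phi(s')|$,
\item[(ii)] \emph{skew} if it is monotone and $s\prec s'$ implies $|\phi(s)|\le|\phi(s')|$,
\item[(iii)] \emph{strict} if $s\prec s'$ implies $|\phi(s)|<|\phi(s')|$.
\end{enumerate}
Strict embeddings are skew, and skew embeddings are $\prec$-increasing.

\subsection{Words}
We identify the variable $v_t$ with the node $t$, and all our maps are understood to fix letters. A \emph{word} on $T_{<n}$ is a map $f:T_{<n}\to\Lambda\cup T_{<n}$ such that $f(t)=s\in T$ implies $s\sqsubseteq t$ and $f(s)=s$. The nodes fixed by $f$ are its \emph{pivots}, and $\ws(f)$ is the set of pivots. The \emph{trunk} of $f$ is the set of nodes that have a pivot above them. A word $g$ is a \emph{subword} of $f$, written $g\le f$, if $g=g\circ f$. In that case $\ws(g)\subseteq\ws(f)$.

A \emph{$k$-word} is a word $f$ such that $\ws(f)$ is the range of an embedding $\phi_f$ of $T_{<k}$. It is monotone, skew or strict if $\phi_f$ is. For $d=1$ the skew $k$-words on $T_{<n}$ form the set $\w_{v,k}(b,n,\Lambda)$. For general $d$ they form the product space $\w^d_{v,k}(b,n,\Lambda)$ of \cite{TT2}.

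For an $m$-word $f$ and a word $h$ on $T_{<m}$, set
\[f[h]=\phi_f\circ h\circ\phi_f^{-1}\circ f.\]
The map $h\mapsto f[h]$ is a bijection from the words on $T_{<m}$ onto the subwords of $f$, and $f[h[h']]=f[h][h']$. Moreover, $f[h]$ is a $k$-word exactly when $h$ is, and then $\phi_{f[h]}=\phi_f\circ\phi_h$. If $f$ is strict, then $f[h]$ is skew exactly when $\phi_h$ is $\prec$-increasing, and in that case $f[h]$ is strict.

We need two more notations. For a set $H$ of $|T_{<m}|$ levels, let $f_H$ be the strict $m$-word that equals $\alpha$ off its pivots, whose pivots occupy the levels in $H$, and whose embedding has the form
\[\phi(u)=u\con0\cdots0\quad(u\in T(0)),\qquad\phi(s\con i)=\phi(s)\con i\con0\cdots0.\]
Finally, let $\Lambda_q$ be the disjoint union of $\Lambda$ and $\{0,\dots,q-1\}$. For $a\in\Lambda_q$ and $|u|\ge q$, set $\langle a,u\rangle=a$ if $a\in\Lambda$, and $\langle a,u\rangle=u\rest a$ otherwise.

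\section{A Hales--Jewett type theorem for colorings of small rank}
Shelah's proof \cite{Sh} of the Hales--Jewett Theorem costs one iteration of $\tow$ per letter. Our alphabets will be huge, but each of our colorings will distinguish only a few classes of letters. We show that it suffices to pay one iteration per class, even though different colorings have different classes.

\begin{defn}
Let $A$ be a finite alphabet and $A_x=A\cup\{x\}$. A \emph{test} of width $D$ and length $N$ is a pair $(c,u)$, where $c$ is a coloring of $(A_x^N)^D$ and $u$ is one of the $D$ coordinates. Letters $a,a'\in A$ are \emph{equivalent} for the test if $c$ never changes when one occurrence of $a$ in the $u$-th word is replaced by $a'$. The \emph{rank} of the test is the number of equivalence classes.
\end{defn}

\begin{thm}\label{thm:rank}
Let $A$ be a finite alphabet and $D,Q,r,K$ positive integers. There is $N\le\tow^{(CK)}(|A|+D+Q+r)$ with the following property. Given at most $Q$ tests of width $D$, length $N$ and rank at most $K$, each with $r$ colors, there are variable words $W_1,\dots,W_D$ over $A$ of length $N$ such that, for each of the tests $(c,u)$, the color
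\[c(W_1,\dots,W_{u-1},W_u(a),W_{u+1},\dots,W_D)\]
does not depend on $a\in A$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:rank}}
Write $A=\{a_0,\dots,a_E\}$. For a variable word $w$ over $A$, let $w^p$ be the variable word obtained by replacing the letters $a_{p+1},\dots,a_E$ with $a_0$. The first lemma iterates Lemma \ref{lem:cube}, in the spirit of Taylor's proof \cite{Ta} of the disjoint unions theorem.

\begin{lem}\label{lem:triangular}
For every $R$ there is $P\le\exp^{(3E)}(R+1)$ such that every $R$-coloring $\chi$ of $A^P$ admits a variable word $w$ with
\[\chi(w^p(a_p))=\chi(w^p(a_0))\qquad(p=1,\dots,E).\]
\end{lem}
\begin{proof}
Set $n_E=1$, $n_{p-1}=n_p^2R^{2^{n_p}}$ and $P=n_0$. The bound on $P$ follows from $y^2y^{2^y}\le\exp^{(3)}(y)$ for $y\ge2$.

Let $V_0=(x_1,\dots,x_P)$. Suppose that $V_{p-1}$ is an $n_{p-1}$-dimensional variable word over $\{a_0,\dots,a_{p-1}\}$. Lemma \ref{lem:cube} gives an $n_p$-dimensional variable word $U_p$ over $\{a_0,a_p\}$ such that, with $V_p=V_{p-1}(U_p)$, the set $\{V_p(y):y\in\{a_0,a_p\}^{n_p}\}$ is monochromatic.

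Put $w=V_E$. For each $p$ we have $w=V_p(U)$ for a variable word $U$ over $\{a_0,a_{p+1},\dots,a_E\}$. The letters $a_{p+1},\dots,a_E$ do not occur in $V_p$. So both $w^p(a_p)$ and $w^p(a_0)$ have the form $V_p(y)$ with $y\in\{a_0,a_p\}^{n_p}$.
\end{proof}

The next lemma lowers the ranks of all tests at once.

\begin{lem}\label{lem:stage}
For every $N'$ there is $N\le\tow^{(C)}(|A|+D+Q+r+N')$ with the following property. Given at most $Q$ tests of width $D$ and length $N$, each with $r$ colors, there are $N'$-dimensional variable words $V_1,\dots,V_D$ over $A$ of length $N$ such that, for each of the tests $(c,u)$, the test $(c',u)$ of length $N'$ defined by
\[c'(y_1,\dots,y_D)=c(V_1(y_1),\dots,V_D(y_D))\]
has rank $1$ or has smaller rank than $(c,u)$.
\end{lem}
\begin{proof}
Let $J=DN'$. For $j=1,\dots,J$ let $P_j$ be given by Lemma \ref{lem:triangular} for
\[R_j=r^{Q(|A|+1)^{P_1+\dots+P_{j-1}+J}},\]
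and set $N=P_1+\dots+P_J$. If $z=|A|+D+Q+r+N'$, then each $j$ costs at most $Cz$ exponentiations. Thus $N\le\exp^{(Cz^3)}(z)\le\tow^{(C)}(z)$.

Split the $N$ positions into intervals $I_1,\dots,I_J$ of lengths $P_1,\dots,P_J$, and assign $N'$ of them to each of the $D$ coordinates. Filling every $I_j$ with a word over $A_x$ determines an element of $(A_x^N)^D$: its $u$-th word carries the fillings of the intervals assigned to $u$, and equals $a_0$ elsewhere.

We choose variable words $w_j$ over $A$ of length $P_j$ for $j=J,J-1,\dots,1$. A \emph{context} for $j$ fills each $I_i$, $i<j$, arbitrarily, and each $I_i$, $i>j$, with $w_i(a)$ for some $a\in A_x$. Color $y\in A^{P_j}$ by the list of the colors that the tests give when $I_j$ is filled with $y$, over all contexts. This uses at most $R_j$ colors. Let $w_j$ be given by Lemma \ref{lem:triangular}. Let $V_u$ carry $w_j(x_i)$ on the $i$-th interval $I_j$ assigned to $u$, and $a_0$ elsewhere.

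Consider a test $(c,u)$. Letters equivalent for $(c,u)$ are equivalent for $(c',u)$. If the rank of $(c,u)$ is at least $2$, let $p$ be the \emph{largest} index such that $a_p$ is not equivalent to $a_0$. Let $I_j$ be assigned to $u$ and fix a context for $j$. Filling $I_j$ with any of
\[w_j(a_p),\qquad w_j^p(a_p),\qquad w_j^p(a_0),\qquad w_j(a_0)\]
gives the same color. Indeed, the middle two agree by the choice of $w_j$, and the outer two pairs agree because $a_{p+1},\dots,a_E$ are equivalent to $a_0$. Hence $a_p$ is equivalent to $a_0$ for $(c',u)$, and the rank has dropped.
\end{proof}

To prove Theorem \ref{thm:rank}, set $N_1=1$, let $N_{i+1}$ be given by Lemma \ref{lem:stage} for $N'=N_i$, and take $N=N_K$. Then $N$ satisfies the stated bound. After $K-1$ applications of the lemma all tests have length $1$ and rank $1$. The composite of the variable words obtained in coordinate $u$ is the required $W_u$.\qed

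\section{The finite theorem}
Theorem \ref{thm:finite} is the case $d=1$ of the following.

\begin{thm}\label{thm:finiteforest}
Let $k\le m$ and $r$ be positive integers, $z=\max(d,b,\ell,k,m,r)$ and $n\ge\wow(\wow(\tow^{(C)}(z)))$. For every $r$-coloring of the skew $k$-words on $T_{<n}$ there is a strict $m$-word $f$ whose skew $k$-subwords all have the same color.
\end{thm}

We first remove the dependence of the color on the values off the trunk, and then deal with the trunk. This division follows the treatment of words with marked branches in \cite[Section 4]{TT2}. The difference is that earlier pivots are treated as letters from the start. This avoids any induction on the number of variables, and Theorem \ref{thm:rank} absorbs the resulting growth of the alphabet.

In this section, a \emph{coloring on $T_{<n}$} is an $r$-coloring of all $k$-words on $T_{<n}$. Its \emph{pullback} by an $m$-word $f$ is the coloring $h\mapsto c(f[h])$ on $T_{<m}$. We set $\kappa=|T_{<k}|$.

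Both steps use the same construction. Fix $q,j\ge0$ and $N\ge1$. Suppose that for each $u\in T(q)$ we have chosen a node $t_u\in T[q,q+N)$ above $u$, and \emph{exits} $e(u,i)\in T(q+N)$ above $t_u\con i$ for $i<b$. Suppose that $f$ has been defined on $T[q,q+N)$ so that $f(t_u)=t_u$, and so that the value at a node $t$ above $u$ is a letter, a predecessor of $t$ in $T_{<q}$, or, if $t_u\sqsubseteq t$, the node $t_u$. The \emph{completion} of $f$ is its extension to $T_{<q+N+j}$ that is the identity on $T_{<q}$ and on the cones of the exits, and equals $\alpha$ at the remaining nodes. It is a monotone $(q+1+j)$-word, with
\[\phi_f(t)=t\quad(t\in T_{<q}),\qquad\phi_f(u)=t_u,\qquad\phi_f(u\con i\con s)=e(u,i)\con s.\]

\subsection{The values off the trunk}
\begin{defn}
A coloring is \emph{$q$-flat} if it gives the same color to any two $k$-words that have the same pivots and agree on $T_{<q}$ and on the trunk.
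\end{defn}

\begin{lem}\label{lem:flat}
Let $K_1=\ell+k$. For all $q,j\ge0$ there is $N\le\tow^{(CK_1)}(z+q+j)$ such that every $(q+N)$-flat coloring $c$ on $T_{<q+N+j}$ has a $q$-flat pullback by some monotone $(q+1+j)$-word.
\end{lem}
\begin{proof}
We apply Theorem \ref{thm:rank} with $A=\Lambda_q$ and with coordinates indexed by $T(q)$. Let $\mathbf{W}=(W_u)_{u\in T(q)}$ be a tuple of variable words over $A$ of length $N$. Let $p_u$ be the first position of $x$ in $W_u$, positions being counted from $0$. Set $t_u=u\con0^{p_u}$ and $e(u,i)=t_u\con i\con0\cdots0$. For $p<N$ give the node $u\con0^p$ the value $t_u$ if $W_u(p)=x$, and the value $\langle W_u(p),u\rangle$ otherwise. Give the other nodes of $T[q,q+N)$ the value $\alpha$. Let $f_{\mathbf{W}}$ be the completion.

There is one test for each pair $(h,u)$, where $h$ is a $k$-word on $T_{<q+1+j}$, $u\in T(q)$, and $h$ equals $\alpha$ on the cone of $u$. Off the cone of $u$, the word $f_{\mathbf{W}}[h]$ does not depend on $W_u$. Given $y\in A^N$ and variable words $W_{u'}$ for $u'\ne u$, consider the $k$-word that
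\begin{enumerate}
\item[(a)] agrees with $f_{\mathbf{W}}[h]$ off the cone of $u$,
\item[(b)] has the value $h(\langle y(p),u\rangle)$ at $u\con0^p$ for $p<N$, and
\item[(c)] equals $\alpha$ on the rest of that cone.
\end{enumerate}
The test, with distinguished coordinate $u$, gives the color of this word to the tuple formed by $y$ and the $W_{u'}$. It gives one fixed color to all other tuples.

The value $h(\langle a,u\rangle)$ is a letter or one of the at most $k$ pivots of $h$ below $u$. So the test has rank at most $K_1$. The numbers $|A|$, $|T(q)|$ and the number of tests do not depend on $N$, and they are bounded by an elementary function of $z+q+j$. Take $N$ and $\mathbf{W}$ from Theorem \ref{thm:rank}, and set $f=f_{\mathbf{W}}$.

For a pair $(h,u)$ as above and $a\in A$, let $h_a$ be $h$ with its value at $u$ changed to $h(\langle a,u\rangle)$. Then $f[h_a]$ is the word (a)--(c) for $y=W_u(a)$. Therefore $c(f[h_a])$ does not depend on $a$. Every letter and every pivot of $h$ below $u$ has the form $h(\langle a,u\rangle)$.

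Now let $h$ be any $k$-word on $T_{<q+1+j}$. Change to $\alpha$ its values at the nodes off the trunk of level greater than $q$. This alters $f[h]$ only off its trunk and on levels at least $q+N$, so the color is preserved. Next change to $\alpha$, one at a time, the values at the nodes off the trunk of level $q$. By the previous paragraph the color is again preserved. Two $k$-words that have the same pivots and agree on $T_{<q}$ and on the trunk are brought in this way to the same word.
\end{proof}

\subsection{The trunk}
Let $g$ be a $k$-word on $T_{<n}$, $\phi=\phi_g$ and $p<n$. The \emph{$p$-th column} of $g$ has one entry for each $s\in T_{<k}$. If $|\phi(s)|\le p$, the entry is the symbol $*$. Otherwise it is the pair
\[\big(\phi^{-1}(g(t)),\,i\big),\qquad\text{where }t=\phi(s)\rest p\text{ and }t\con i\sqsubseteq\phi(s).\]
There are at most $K_2=(b(\ell+\kappa)+1)^\kappa$ possible columns. The columns of $g$ determine $\phi$ and the restriction of $g$ to its trunk. The levels $|\phi(s)|$ are called \emph{pivot levels}.

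\begin{defn}
The \emph{$q$-profile} of $g$ consists of the map $s\mapsto|\phi_g(s)|$ and the $p$-th columns of $g$ for those $p$ that are less than $q$ or are pivot levels. A coloring is \emph{$q$-canonical} if the color of a $k$-word depends only on its $q$-profile.
\end{defn}

Thus a $0$-flat coloring on $T_{<n}$ is $n$-canonical.

\begin{lem}\label{lem:canonical}
For all $q,j\ge0$ there is $N\le\tow^{(CK_2)}(z+q+j)$ such that every $(q+N)$-canonical coloring $c$ on $T_{<q+N+j}$ has a $q$-canonical pullback by some monotone $(q+1+j)$-word.
\end{lem}
\begin{proof}
Let $A$ be the set of maps $a=(a',a''):T(q)\to\Lambda_q\times\{0,\dots,b-1\}$. Let $W$ be a variable word over $A$ of length $N$, and let $p_0$ be the first position of $x$. Set $e(u,i)=u\con(i_0,\dots,i_{N-1})$, where $i_p=i$ if $W(p)=x$ and $i_p=a''(u)$ if $W(p)=a\in A$. Set $t_u=e(u,0)\rest(q+p_0)$. Give a node $t$ above $u$ on level $q+p$, $p<N$, the value
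\[\begin{cases}
\langle a'(u),u\rangle&\text{if }W(p)=a\in A,\\
t_u&\text{if }W(p)=x\text{ and }t_u\sqsubseteq t,\\
\alpha&\text{otherwise.}
\end{cases}\]
Let $f_W$ be the completion.

Let $h$ be a $k$-word on $T_{<q+1+j}$ and $\phi=\phi_h$. The columns of $f_W[h]$ are those of $h$, with the $q$-th column replaced by $N$ new columns. For $|\phi(s)|\ge q$, the first $q$ columns of $h$ determine the node $u=\phi(s)\rest q$ and the values of $\phi^{-1}\circ h$ at the strict predecessors of $u$. For $|\phi(s)|>q$, the $q$-th column supplies the value at $u$ and the exit that is used. Hence, for fixed $W$, the $(q+1)$-profile of $h$ determines the $(q+N)$-profile of $f_W[h]$, and so its color. If $q$ is a pivot level of $h$, then the $q$-profile and the $(q+1)$-profile of $h$ coincide. So only the words with no pivot on level $q$ remain to be treated.

Let $\theta$ be the $q$-profile of such a word $h$. For $a\in A$ let $\pi_\theta(a)$ be the column whose entry at $s$ is $*$ if $|\phi(s)|<q$, and is
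\[\big(\phi^{-1}(h(\langle a'(u),u\rangle)),\,a''(u)\big),\qquad u=\phi(s)\rest q,\]
if $|\phi(s)|>q$. This column depends only on $\theta$ and $a$. For $y\in A^N$, modify $\theta$ as follows. Raise by $N-1$ the pivot levels greater than $q$, together with their columns, and put the column $\pi_\theta(y(p))$ in position $q+p$ for $p<N$. If the result is the $(q+N)$-profile of a $k$-word on $T_{<q+N+j}$, let $c_\theta(y)$ be the color of such a word. Give one fixed color to all other elements of $A_x^N$.

Each $c_\theta$ is a test of width $1$. Its rank is at most $K_2$, since letters with the same image under $\pi_\theta$ are equivalent. The size of $A$ and the number of profiles $\theta$ do not depend on $N$, and they are bounded by an elementary function of $z+q+j$. Take $N$ and $W$ from Theorem \ref{thm:rank}.

Let $h$ have $q$-profile $\theta$, and let $u\in T(q)$ be in the trunk of $h$. Since $u$ is not a pivot and $\ws(h)$ is closed under meets, all pivots above $u$ are above a single node $u\con i_u$. Also $h(u)$ is a letter or a pivot below $u$. So there is $a\in A$ such that $\langle a'(u),u\rangle=h(u)$ and $a''(u)=i_u$ for all such $u$. With $y=W(a)$, the new columns of $f_W[h]$ are exactly $\pi_\theta(y(0)),\dots,\pi_\theta(y(N-1))$. Therefore $c(f_W[h])=c_\theta(W(a))$, which depends only on $\theta$.
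\end{proof}

Iteration of the two lemmas gives the following.

\begin{prop}\label{prop:passes}
Let $M$ be a positive integer.
\begin{enumerate}
\item[(i)] There is $n\le\wow(CK_1M+z)$ such that every coloring on $T_{<n}$ has a $0$-flat pullback by some monotone $M$-word.
\item[(ii)] There is $n\le\wow(CK_2M+z)$ such that every $0$-flat coloring on $T_{<n}$ has a $0$-canonical pullback by some monotone $M$-word.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), let $N(q,j)$ be given by Lemma \ref{lem:flat}. Set $q_0=0$, $q_{i+1}=q_i+N(q_i,M-i-1)$ and $n=q_M$. Then
\[n\le\tow^{(CK_1M)}(z+M)\le\wow(CK_1M+z).\]
Every coloring on $T_{<n}$ is $q_M$-flat. For $i=M-1,\dots,0$, the lemma turns a $q_{i+1}$-flat coloring on $T_{<q_{i+1}+M-i-1}$ into a $q_i$-flat coloring on $T_{<q_i+M-i}$. The composite of the words used is monotone. Part (ii) follows in the same way from Lemma \ref{lem:canonical}, since a $0$-flat coloring on $T_{<n}$ is $n$-canonical.
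\end{proof}

\subsection{Proof of Theorem \ref{thm:finiteforest}}
Let $\mu=|T_{<m}|$. Choose $M\le\tow^{(C)}(z)$ such that every $r$-coloring of the $\kappa$-element subsets of $\{0,\dots,M-1\}$ has a homogeneous set of size $\mu$. Let $M_1$ be given by Proposition \ref{prop:passes}(ii) for $M$, and let $n_0$ be given by Proposition \ref{prop:passes}(i) for $M_1$. Since $K_1$ and $K_2$ are elementary in $z$, we have $M_1\le\wow(\tow^{(C)}(z))$. Since $\tow(\wow(y))=\wow(y+1)$, it follows that
\[n_0\le\wow(CK_1M_1+z)\le\wow\big(\wow(\tow^{(C)}(z))\big).\]
We may assume that $n=n_0$, by filling any further levels with $\alpha$.

Extend the given coloring arbitrarily to a coloring $c$ of all $k$-words on $T_{<n}$. By Proposition \ref{prop:passes} there is a monotone $M$-word $f'$ such that the pullback $c'$ of $c$ by $f'$ is $0$-canonical. Color each set $F$ of $\kappa$ levels by $c'(f_F)$, and let $H$ be a homogeneous set of size $\mu$. Set $f=f'[f_H]$. This is a strict $m$-word.

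Let $g$ be a skew $k$-subword of $f$. Then $g$ is strict, and $g=f'[h]$ with $h\le f_H$. The pivots of $h$ lie on distinct levels and $f'$ is monotone, so $h$ is strict. Let $F\subseteq H$ be its set of pivot levels. Fix $s\in T_{<k}$. The node $\phi_h(s)$ is the only pivot of $f_H$ on its level. Every other node of the trunk of $f_H$ on that level has the value $\alpha$, and the trunk leaves it in direction $0$. So the entry at $s'$ of the corresponding column of $h$ is
\[*\ \text{ if }s'\preceq s,\qquad(s,i)\ \text{ if }s\con i\sqsubseteq s',\qquad(\alpha,0)\ \text{ otherwise.}\]
The same holds for $f_F$. Thus $h$ and $f_F$ have the same $0$-profile, and $c(g)=c'(h)=c'(f_F)$ is the color of the homogeneous set $H$.\qed

\section{The infinite theorem}
We prove Theorem \ref{thm:infinite} for the skew words on the forest $T$, with $f$ strict. The proof uses idempotent ultrafilters, following the method of Galvin and Glazer as applied to variable words in \cite{C,BBH}. Its combinatorial input is Theorem \ref{thm:finiteforest} with $k=1$ and $m=2$, for forests with many roots.

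\subsection{Blocks and lines}
Here a map defined on $T[L,L')$ is extended by the identity to $\Lambda\cup T$.

\begin{defn}
A \emph{block} $\sigma$ from $L$ to $L'$, where $L\le L'$, consists of
\begin{enumerate}
\item[(i)] a map $w_\sigma$ that sends each $t\in T[L,L')$ to a letter or to a predecessor of $t$ in $T_{<L}$, and
\item[(ii)] an exit $\sigma(u)\in T(L')$ above $u$, for each $u\in T(L)$.
\end{enumerate}
A \emph{line} $\lambda$ at $u\in T(L)$, ending at $L'$, is defined in the same way, with two changes. It has a pivot $t_\lambda\in T[L,L')$ above $u$, which $w_\lambda$ fixes and may also use as a value at nodes above $t_\lambda$. In place of one exit for $u$, it has exits $\lambda(u,i)\in T(L')$ above $t_\lambda\con i$, for $i<b$.
\end{defn}

Let $\mathcal{B}_L$ be the set of blocks from $L$, and $\mathcal{L}_u$ the set of lines at $u$. The block from $L$ to $L$ is denoted by $1$. Put
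\[X_u=\big(\Lambda\cup\{s:s\sqsubset u\}\big)\times\{0,\dots,b-1\}.\]
For $\lambda\in\mathcal{L}_u$ and $\xi=(a,i)\in X_u$, the \emph{point} $\lambda[\xi]$ is the block obtained by substituting $a$ for the value $t_\lambda$ and taking $\lambda(u,i)$ as the exit for $u$.

If the block $\tau$ starts where $\sigma$ ends, define the block $\sigma\tau$ by $w_{\sigma\tau}=w_\sigma\circ w_\tau$ and $(\sigma\tau)(u)=\tau(\sigma(u))$. If $\lambda$ is a line at $\sigma(u)$, the same formulas, with $(\sigma\lambda)(u,i)=\lambda(\sigma(u),i)$, define a line $\sigma\lambda$ at $u$ with pivot $t_\lambda$. These products are associative. Also $X_u\subseteq X_{\sigma(u)}$ and
\begin{equation}\label{eq:points}
(\sigma\lambda)[\xi]=\sigma(\lambda[\xi])\qquad(\xi\in X_u).
\end{equation}

\begin{lem}\label{lem:lines}
Every finite coloring of $\mathcal{B}_L$ has a color class that contains, for each $u\in T(L)$, all the points of some line at $u$.
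\end{lem}
\begin{proof}
The nodes of level at least $L$ form a forest $T'$ with roots $T(L)$. We consider words over $\Lambda_L$ on the first $n$ levels of $T'$, with $n$ large. For $t\in T'$ of level less than $L+n$, let $\bar t=t\con0\cdots0\in T(L+n)$. A skew $1$-word $g$ determines a block from $L$ to $L+n$. Its exit for $u$ is $\overline{\phi_g(u)}$. Its value at $t$ is $\langle g(t),t\rangle$ if $g(t)\in\Lambda_L$, and $\alpha$ otherwise. Color $g$ by the color of this block. Theorem \ref{thm:finiteforest} gives a strict $2$-word $f$ whose skew $1$-subwords have a single color.

Fix $u\in T(L)$. Define a line $\lambda$ at $u$ with pivot $\phi_f(u)$ and exits
\[\lambda(u,i)=\overline{\phi_f(u\con i)},\qquad\lambda(u')=\overline{\phi_f(u'\con0)}\quad(u'\ne u).\]
Its value at $t$ is $\langle f(t),t\rangle$ if $f(t)\in\Lambda_L$, is $\phi_f(u)$ if $f(t)=\phi_f(u)$, and is $\alpha$ otherwise. Let $a\in\Lambda_L$ and $i<b$. Let $h$ have the pivots $u\con i$ and $u'\con0$ for $u'\ne u$, the value $a$ at $u$, and the value $\alpha$ elsewhere. Then $f[h]$ is a skew $1$-subword of $f$, and its block is $\lambda[\langle a,u\rangle,i]$. Every point of $\lambda$ has this form.
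\end{proof}

\subsection{Limits of lines}
Let $\mathbf{P}=\prod_L\beta\mathcal{B}_L$ and $\mathbf{Q}=\prod_{u\in T}\beta\mathcal{L}_u$. For a set $Y$ of blocks or of lines, put $\sigma^{-1}Y=\{y:\sigma y\in Y\}$. For $\bp,\bp'\in\mathbf{P}$ and $\bq\in\mathbf{Q}$ define $\bp\bp'\in\mathbf{P}$ and $\bp\bq\in\mathbf{Q}$ by
\begin{align*}
Y\in(\bp\bp')_L&\iff\{\sigma:\sigma^{-1}Y\in\bp'_{\mathrm{end}(\sigma)}\}\in\bp_L,\\
Y\in(\bp\bq)_u&\iff\{\sigma:\sigma^{-1}Y\in\bq_{\sigma(u)}\}\in\bp_{|u|},
\end{align*}
where $\mathrm{end}(\sigma)$ is the level at which $\sigma$ ends. Associativity passes to these products, so $\mathbf{P}$ is a semigroup and $\bp(\bp'\bq)=(\bp\bp')\bq$. The maps $\bp\mapsto\bp\bp'$ are continuous. Let $\bq_u[\xi]$ be the image of $\bq_u$ under $\lambda\mapsto\lambda[\xi]$.

\begin{lem}\label{lem:limit}
There is $\bq\in\mathbf{Q}$ with the following property. If $|u|=|u'|$ and $Y\in\bq_u$, then $\bq_{u'}$-most lines $\lambda$ satisfy
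\[\lambda[\xi]^{-1}Y\in\bq_{\lambda[\xi](u)}\qquad\text{for all }\xi\in X_{u'}.\]
\end{lem}
\begin{proof}
Say that $\bq$ \emph{witnesses} $\bp$ if $\bq_u[\xi]=\bp_{|u|}$ for all $u$ and all $\xi\in X_u$. Let $I$ be the set of all $\bp$ that have a witness. It is the projection of a closed subset of $\mathbf{P}\times\mathbf{Q}$, and so it is compact.

To see that $I$ is nonempty, fix $L$. For a finite partition of $\mathcal{B}_L$, consider the tuples $(\bp_L,(\bq_u)_{u\in T(L)})$ for which one cell belongs to $\bp_L$ and to all the $\bq_u[\xi]$. They form a closed set. By Lemma \ref{lem:lines} it contains a tuple of principal ultrafilters. Passing to common refinements shows that these closed sets have the finite intersection property. A tuple in all of them satisfies $\bq_u[\xi]=\bp_L$. Doing this for every $L$ gives a member of $I$.

By \eqref{eq:points}, if $\bq$ witnesses $\bp$, then $\bp'\bq$ witnesses $\bp'\bp$. So $I$ is a subsemigroup, and by Ellis's lemma it contains an idempotent $\bp$. Let $\bq'$ witness $\bp$ and set $\bq=\bp\bq'$. Then $\bq$ witnesses $\bp$ and $\bp\bq=\bq$. Hence, for $Y\in\bq_u$,
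\[\{\sigma:\sigma^{-1}Y\in\bq_{\sigma(u)}\}\in\bp_{|u|}=\bq_{u'}[\xi]\]
for each of the finitely many $\xi\in X_{u'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:infinite}(i)}
Enumerate $T$ as $s_0\prec s_1\prec\cdots$. Let $\partial_n$ be the set of $\sqsubseteq$-minimal nodes of $T\setminus\{s_0,\dots,s_{n-1}\}$, so that $s_n\in\partial_n$. We define \emph{admissible} sequences of lines $\bar\lambda=(\lambda_0,\lambda_1,\dots)$, together with levels $L_n$ and distinct nodes $u_n(s)\in T(L_n)$ for $s\in\partial_n$. Start with $L_0=0$ and $u_0(s)=s$. Require that $\lambda_n$ be a line at $u_n(s_n)$. Let $L_{n+1}$ be its end, and set
\[u_{n+1}(s)=\lambda_n(u_n(s))\quad(s\in\partial_n\setminus\{s_n\}),\qquad u_{n+1}(s_n\con i)=\lambda_n(u_n(s_n),i).\]
If $\bar\lambda$ is admissible of length $n$, we write $u(\bar\lambda)=u_n(s_n)$.

An infinite admissible sequence defines a word $F(\bar\lambda)$ on $T$, which equals $w_{\lambda_0}\circ\dots\circ w_{\lambda_n}$ on $T_{<L_{n+1}}$. This is a strict $\omega$-word, with embedding $s_n\mapsto t_{\lambda_n}$. The map $F$ is continuous.

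Let $c$ be the given coloring and let $\bq$ be as in Lemma \ref{lem:limit}. Attach the ultrafilter $\bq_{u(\bar\lambda)}$ to each finite admissible sequence $\bar\lambda$. The coloring $c\circ F$ is Souslin measurable. By Lemma \ref{lem:ultra} it is constant on $[\cT]$ for some $\cU$-tree $\cT$ with empty stem. We construct $f$ so that all its skew $\omega$-subwords belong to $F([\cT])$.

\medskip
\noindent\emph{Construction of $f$.} The \emph{reductions} of a finite admissible sequence are pairs $(\bar\mu,\sigma)$, where $\bar\mu$ is admissible and $\sigma$ is a block, defined recursively. The empty sequence has the single reduction $(\emptyset,1)$. Each reduction $(\bar\mu,\sigma)$ of $(\lambda_0,\dots,\lambda_{n-1})$ gives the following reductions of $(\lambda_0,\dots,\lambda_n)$:
\begin{enumerate}
\item[(a)] $(\bar\mu,\sigma\lambda_n[\xi])$, for every point $\lambda_n[\xi]$ of $\lambda_n$;
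\item[(b)] $(\bar\mu\con(\sigma\lambda_n),1)$, provided that $\lambda_n$ is a line at $\sigma(u(\bar\mu))$.
\end{enumerate}
We choose an admissible sequence $\bar\lambda$ so that every reduction $(\bar\mu,\sigma)$ of each of its finite initial segments satisfies
\begin{equation}\label{eq:invariant}
\bar\mu\in\cT\quad\text{and}\quad Y(\bar\mu,\sigma):=\{\lambda:\bar\mu\con(\sigma\lambda)\in\cT\}\in\bq_{\sigma(u(\bar\mu))}.
\end{equation}
When $\sigma=1$, the second condition follows from the first, because $\cT$ is a $\cU$-tree. In particular \eqref{eq:invariant} holds for $(\emptyset,1)$.

Suppose that $\lambda_0,\dots,\lambda_{n-1}$ have been chosen, and let $u'=u_n(s_n)$. There are finitely many reductions $(\bar\mu,\sigma)$ of this sequence. For each of them, Lemma \ref{lem:limit} and the identity $Y(\bar\mu,\sigma\tau)=\tau^{-1}Y(\bar\mu,\sigma)$ show that $\bq_{u'}$-most choices of $\lambda_n$ give \eqref{eq:invariant} for the reductions (a). If $\sigma(u(\bar\mu))=u'$, then $\bq_{u'}$-most choices of $\lambda_n$ lie in $Y(\bar\mu,\sigma)$, which gives \eqref{eq:invariant} for the reduction (b). So a suitable $\lambda_n$ exists. Set $f=F(\bar\lambda)$ and $t_n=t_{\lambda_n}$.

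\medskip
\noindent\emph{The subwords of $f$.} Let $g\le f$ be a skew $\omega$-word and $\psi=\phi_g$. Then $\psi$ is strict. We select, for every $n$, a reduction $(\bar\mu,\sigma)$ of $(\lambda_0,\dots,\lambda_{n-1})$ with the following properties. If $j$ is the number of pivots of $g$ among $t_0,\dots,t_{n-1}$, then $\bar\mu$ has length $j$ and
\begin{equation}\label{eq:heads}
\sigma(u_j^{\bar\mu}(s))=\psi(s)\rest L_n\qquad(s\in\partial_j).
\end{equation}
Here $u^{\bar\mu}_j$ is the map $u_j$ associated with $\bar\mu$. For $n=0$ this holds trivially.

By construction, a pivot of $f$ that is above $u\in T(L_n)$ is either $t_n$ or is above an exit of $\lambda_n$ for $u$. If $t_n$ is a pivot of $g$, then $t_n=\psi(s_j)$. By \eqref{eq:heads}, $\lambda_n$ is then a line at $\sigma(u(\bar\mu))$, and we use (b). Suppose that $t_n$ is not a pivot of $g$. Then $g(t_n)$ is a letter or a strict predecessor of $u_n(s_n)$. Since $\ws(g)$ is closed under meets, there is $i<b$ such that all pivots of $g$ above $t_n$ are above $t_n\con i$. We use (a) with $\xi=(g(t_n),i)$. In both cases the first sentence of this paragraph shows that \eqref{eq:heads} persists.

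Case (b) occurs infinitely often. By \eqref{eq:invariant}, the selected sequences are therefore the initial segments of a branch $\bar\mu\in[\cT]$. We check that $G=F(\bar\mu)$ equals $g$. Let $w'_n$ be the map of the line $\lambda_n$ or of the point $\lambda_n[\xi]$ used at step $n$. Then $G=w'_0\circ\dots\circ w'_n$ on $T_{<L_{n+1}}$. Assume that $G=g$ on $T_{<L_n}$. Let $t\in T[L_n,L_{n+1})$ and $y=w_{\lambda_n}(t)$. Since $f(t)=f(y)$, we have $g(t)=g(y)$. If $y$ is a letter or a node of $T_{<L_n}$, then $G(t)=G(y)=g(y)$. If $y=t_n$, then $G(t)=t_n=g(y)$ in case (b), and $G(t)=G(g(t_n))=g(y)$ in case (a). Thus $g=F(\bar\mu)$, and the color of $g$ is that of $[\cT]$.\qed

\subsection{Proof of Theorem \ref{thm:infinite}(ii)}
Assume first that the coloring $c$ is Borel. For a skew $\omega$-word $g$, let $g^-$ be the skew $k$-word obtained by substituting $\alpha$ for the pivots outside $\phi_g(T_{<k})$. The value $g^-(t)$ depends only on the values of $g$ at $t$ and its predecessors, so $g\mapsto g^-$ is continuous. By part (i), there is a strict $\omega$-word $f$ such that $c(g^-)$ is constant over the skew $\omega$-subwords $g$ of $f$.

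Let $H$ be the set of even numbers. Every skew $k$-subword of $f[f_H]$ has the form $f[h]$, where $h$ is strict and equals $\alpha$ on the odd levels. Extend $\phi_h$ to a strict embedding of $T$ whose new values lie on odd levels. Let $h'$ be obtained from $h$ by turning these nodes into pivots. Then $f[h']$ is a skew $\omega$-subword of $f$, and $f[h']^-=f[h]$. So $f[f_H]$ is as required.

In general, there are dense open sets $O_0\supseteq O_1\supseteq\cdots$ such that $c$ agrees with a Borel coloring $c'$ on $\bigcap_nO_n$. As in \cite{PV}, it suffices to find a strict $\omega$-word $f_0$ whose skew $k$-subwords all lie in this intersection. We then apply the Borel case to $h\mapsto c'(f_0[h])$, and compose $f_0$ with the strict word so obtained.

Suppose that $f_0$ has been defined on finitely many levels and has $n$ pivots so far. Let $g$ be a skew $k$-subword of this finite word. As $O_n$ is dense and open, $g$ extends to a $k$-word $g'$ on finitely many more levels, all of whose extensions to $k$-words on $T$ lie in $O_n$. Extend $f_0$ by giving it the values of $g'$ on the new levels. This is legitimate, since the pivots of $g$ are pivots of $f_0$. It adds no pivot, and it makes $g'$ the only extension of $g$ to a subword of the longer word. Treat in this way each of the finitely many substitutions that give a skew $k$-subword. Then add the next pivot on a new level, filling the other new nodes with $\alpha$. Every skew $k$-subword of the resulting word $f_0$ lies in $O_n$ for all large $n$.\qed

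\section{Limits of the results}\label{sec:limits}
We return to a single tree. For $b=1$, Carlson and Simpson \cite{CS} proved more than Theorem \ref{thm:infinite}(i). It suffices there that the color classes have the Baire property in the \emph{Ellentuck topology}, which is generated by the sets
\[\{g\in\w_{v,\omega}(f):g\rest b^{<n}=f\rest b^{<n}\}.\]
This does not extend to trees.

\begin{prop}
If $b\ge2$ and $|\Lambda|\ge2$, then $\w_{v,\omega}(b,\omega,\Lambda)$ has a partition into two sets, both open in the Ellentuck topology, neither of which contains a set of the form $\w_{v,\omega}(f)$.
\end{prop}
\begin{proof}
Let $Z(g)$ consist of the least pivot $t$ of $g$ and the restriction of $g$ to the complement of the cone of $t$. If $g'\le g$ and $t$ is a pivot of $g'$, then $Z(g')=Z(g)$. So $Z$ is locally constant in the Ellentuck topology.

On each set $\w_{v,\omega}(f)$ the map $Z$ takes continuum many values. To see this, keep the pivots above $\phi_f((0))$ and substitute arbitrary letters for the infinitely many others. There are continuum many words $f$. By transfinite recursion we can therefore color the values of $Z$ with two colors so that both colors occur on every $\w_{v,\omega}(f)$.
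\end{proof}

\begin{rem}
The numbers $\TGR$ have no bound in $\mathcal{E}^3$. For $b=1$, coloring a word by its set of pivots shows that they dominate the hypergraph Ramsey numbers, which have no elementary bound (see \cite{GRS}). So the only class below $\mathcal{E}^5$ that remains possible is $\mathcal{E}^4$.

On the other hand, color a $1$-word by the color of the constant word obtained by substituting $\alpha$ for its variable. This shows that the Hales--Jewett number for $\ell$ letters and $r$ colors is at most $\TGR(1,2,1,\ell,r)$. A bound in $\mathcal{E}^4$ in Theorem \ref{thm:finite} would thus give one for the Hales--Jewett numbers. As far as we know, that problem is open.
\end{rem}

\end{document}
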